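# Decaying dark matter, the $H_0$ tension, and small-scale structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold dark matter that decays into radiation shortens the sound horizon and can raise the Hubble constant $H_0$. The usual limit on this effect, through $\Delta N_{\rm eff}$, applies only if the decays end before the observed modes enter the horizon. We derive two inequalities that cover later decays. They hold for any number of cold species with arbitrary abundances, and for free-streaming or self-interacting dark radiation. First, an ensemble raises the equality wavenumber of the matter transfer function at least as much as stable matter with the same sound horizon, up to a remainder below 3%. At fixed equality wavenumber it adds at most about 0.5 km/s/Mpc to $H_0$. Second, decays before or after recombination never leave less small-scale structure than an immediate decay of all the unstable matter. For a fixed primordial spectrum, and up to corrections from horizon entry, $H_0=73.5$ km/s/Mpc then requires a 30% larger equality wavenumber and 33% more power at $k=1\,h/{\rm Mpc}$. Lyman-$\alpha$ data give ceilings on $H_0$ of $68.5\pm2.1$ and $69.9\pm1.7$ km/s/Mpc.

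## I. Introduction

The local distance network gives $H_0=73.50\pm0.81$ km/s/Mpc [1]. The cosmic microwave background (CMB) and baryon acoustic oscillations (BAO) give $68.38\pm0.28$ km/s/Mpc in the $\Lambda$ cold dark matter ($\Lambda$CDM) model [2].

With $H_0=100\,h$ km/s/Mpc and a standard late expansion, BAO alone determine [3]
$$h\,r_d=101.54\pm0.73\ {\rm Mpc},\qquad \Omega_m=0.2975\pm0.0086, \tag{1}$$
where $r_d$ is the sound horizon at baryon decoupling. A larger $H_0$ therefore needs a smaller $r_d$ and a larger matter density $\omega_m=\Omega_mh^2$. Unstable CDM can shrink $r_d$, because it and its decay products speed up the early expansion.

Anchordoqui [4] described short-lived CDM by an equivalent number of neutrino species and obtained $\Delta H_0\lesssim1.3$ km/s/Mpc. He asked whether dynamical dark matter (DDM) [5], which combines short and long lifetimes, could do better. The bound on $N_{\rm eff}$ has since improved [6], but it does not describe decays that occur while the CMB modes are inside the horizon.

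Such decays have been studied numerically for a single species [2,7,8]. A recent fit with a lifetime near matter-radiation equality gives $H_0=68.98\pm0.47$ km/s/Mpc [2]. Ensembles of up to ten species, and a power-law family of one hundred, were found not to help [9]. That analysis used only the expansion history, took $r_d$ as an external input, and listed self-interacting dark radiation as a possible way out.

In this paper we bound all decay histories at once, through their effect on the growth of structure. Several ingredients are known. A decaying particle can add small-scale power [10]. The larger $\omega_m$ of early-time solutions increases clustering [11]. The equality scale [12] and the Lyman-$\alpha$ forest [13] have both been used to test such solutions. What is new here, to our knowledge, is the pair of inequalities (14) and (19), which are nonperturbative in the decaying fraction.

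In Sec. II we relate the sound horizon to the equality scale. In Sec. III we bound the amplitude of small-scale fluctuations for ensembles with both short-lived and long-lived members. Section IV gives our conclusions.

## II. Constraints on short-lived CDM from the equality scale

We consider cold species $X_n$ with adiabatic initial conditions that decay into massless dark radiation. Cascades are allowed if the massive daughters are born cold. The dark radiation may free-stream or form a fluid, but it exerts no drag on the $X_n$. Neutrinos are taken to be massless.

For a given wavenumber $k$, we call a species *prompt* if it disappears before the mode enters the horizon. Its products are included in the primordial radiation density $\omega_r$. All other unstable species are *delayed*.

While $\Lambda$ is negligible, write $H=(100\,{\rm km/s/Mpc})\sqrt{\omega_r}\,S/a^2$ and $u=S^2$. Let $m(a)$ be the comoving matter density in units of $\omega_r$, and let $b$ be its baryonic part. With primes denoting $d/da$, energy conservation gives
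$$u'=m,\qquad u(0)=1. \tag{2}$$
Decays can only lower $m$, so $u$ is concave. This is the only property of the ensemble that we use.

Decays do not change the density contrast of the parent [7], so all cold species share one contrast $\delta_c$. Well inside the horizon the radiation can be treated as smooth. Newly produced dark radiation disperses in a conformal time $1/k$, and its effect is suppressed by $aH/k$. The growth equation is [14,15]
$$(aS\delta_i')'=\frac{3}{2S}\left[(m-b)\delta_c+b\,\delta_b\right]. \tag{3}$$
It holds for $i=c$ throughout. Baryons are smooth until the drag epoch $a_*$, which we hold fixed. They then obey (3), starting from $\delta_b=\delta_b'=0$. For $a<a_*$, Eq. (3) reads
$$\delta_c'=\frac{p}{aS},\qquad p'=V\delta_c,\qquad V=3S'-\frac{3b}{2S}>0. \tag{4}$$

A mode that enters the horizon at $a_H$, deep in the radiation era, is matched to [15]
$$\delta_c=A\ln(a/a_k),\qquad a_k\simeq2a_H\propto1/k. \tag{5}$$
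At leading order $A$ and $a_k$ do not depend on the matter content. If two cosmologies have values of $u$ that differ by $\epsilon$ at $a_1\equiv e\,a_k$, their matching data differ by $O(\epsilon)$. For $k=1\,h/{\rm Mpc}$, $a_1$ corresponds to $t\simeq10^{10}$ s, and a difference $\Delta\omega$ in the initial matter density gives $\epsilon\simeq0.4\,\Delta\omega$. Equations (2)–(5) are the standard small-scale approximation, and our two inequalities follow from them exactly.

We need some properties of a universe without decays. Let $y$ be the ratio of matter to radiation, $\Omega=y/(1+y)$, and $x=1-\Omega$. When all matter clusters, the solutions of the growth equation are $1+3y/2$ and [14]
$$G=\Big(1+\frac{3y}{2}\Big)\ln\frac{\sqrt{1+y}+1}{\sqrt{1+y}-1}-3\sqrt{1+y}=\sum_{n\ge0}\frac{4(n+1)\,x^{n+3/2}}{(2n+3)(2n+5)}. \tag{6}$$
Set $j=-d\ln G/d\ln y$. Then $j/\Omega$ is the mean of $n+3/2$ over this positive series. Hence $j\ge3\Omega/2$, the ratio $j/\Omega$ increases with $x$, and $j\to3/2$ as $y\to\infty$.

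Now continue this solution back to $a<a_*$, where only a fraction $0<\Omega_c\le\Omega$ of the total density clusters. Its rate of decrease obeys
$$\frac{dj}{d\ln y}=j^2-\frac{\Omega j}{2}-\frac{3\Omega_c}{2}. \tag{7}$$
The right-hand side is positive for $j\ge3/2$. It is negative at $j=\Omega/2$, while $\Omega$ increases. A solution that left the band between these values could never return to it, so at all times
$$\Omega/2\le j\le3/2. \tag{8}$$

Next we define the equality scale of an arbitrary ensemble. After $a_*$, with or without $\Lambda$, Eq. (3) is a linear system for $(\delta_i,aS\delta_i')$ with nonnegative, $k$-independent coefficients. The matter contrast at any later time is therefore proportional to $(p+\gamma\delta_c)_{a_*}$ for some $\gamma\ge0$. Decays after $a_*$, however late, affect the shape of the spectrum only through $\gamma$. In $\Lambda$CDM, $\gamma=(Sj)_{a_*}$.

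Let $(w,P)$ solve
$$w'=-\frac{P}{aS},\qquad P'=-Vw,\qquad P(a_*)=\gamma\,w(a_*),\qquad P(0)=1. \tag{9}$$
Both functions are positive and decreasing for $a<a_*$. As $a\to0$, $w\to\ln(a_e/a)$ for some constant $a_e$. The combination $wp+P\delta_c$ is conserved. Evaluating it with (5), we find that the late-time contrast is proportional to
$$A\ln(a_e/a_k)\equiv A\ln(k/k_e). \tag{10}$$
This defines the equality wavenumber $k_e\propto1/a_e$. In $\Lambda$CDM without baryons, $a_e=4e^{-3}a_{\rm eq}$.

We compare the ensemble with the $\Lambda$CDM model $E$ that has the same $\omega_r$, $b$ and $r_d$. Its matter density $\omega_E=m_E\omega_r$ is fixed by
$$\int_0^{a_*}c_s\,\sigma\,da=0,\qquad \sigma\equiv\frac1{S_E}-\frac1S, \tag{11}$$
where $c_s=[3(1+R)]^{-1/2}$ and $R=3\rho_b/4\rho_\gamma$. The function $u-u_E$ is concave and vanishes at $a=0$. So there is an $a_c\le a_*$ such that $\sigma\ge0$ below $a_c$ and $\sigma\le0$ above it.

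From (9) and (4),
$$(Pw_E-P_Ew)'=-\Big[3(S-S_E)'+\tfrac32b\,\sigma\Big]ww_E-\frac{\sigma PP_E}{a}.$$
The quantity $Pw_E-P_Ew$ tends to $\ln(k_e/k_{e,E})$ as $a\to0$. We integrate up to $a_*$, treat the first term by parts, and use $S-S_E=\sigma SS_E$. The result is
$$\ln\frac{k_e}{k_{e,E}}=\int_0^{a_*}\sigma K\,da-\eta, \tag{12}$$
where
$$K=\frac{PP_E+3PS_Ew_E+3P_ESw}{a}+\frac32\,b\,ww_E,\qquad \eta=\Big\{ww_E\big[\gamma_E-\gamma+3(S_E-S)\big]\Big\}_{a_*}.$$

The ratio $K/c_s$ is nonincreasing. For the first three terms this holds because $P$, $P_E$, $w$ and $w_E$ decrease, while $S$, $S_E$ and $1/c_s$ each grow no faster than $a^{1/2}$. For the last term, $S_Ew_E$ is nonincreasing by (8). In addition $S_E^2c_s^2\propto(1+y)/(1+R)$ increases, because $R/y\simeq0.2<1$. Hence $w_E/c_s$ decreases. Using (11),
$$\int_0^{a_*}\sigma K\,da=\int_0^{a_*}c_s\sigma\left[\frac K{c_s}-\frac K{c_s}\bigg|_{a_c}\right]da\ge0, \tag{13}$$
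since $\sigma$ and the bracket have the same sign.

It remains to bound $\eta$. We take $\omega_b=0.0224$, $\omega_r=4.18\times10^{-5}$ and $a_*=1/1061$. We assume that the physical matter density at $a_*$ is at least 0.134 and that $\omega_E\le0.23$, which covers the range of interest. Then $2\le S\le S_E\le2.5$ at $a_*$, and $1-b/m\ge\kappa\equiv0.83$ up to $a_*$ in both models.

Let $(\phi,p_\phi)$ be the solution of (4) that starts from $(1,0)$ at $a=0$, so that $wp_\phi+P\phi=1$. Concavity gives $am\le u-1$, and therefore
$$\frac{d\phi}{du}\ge\frac{p_\phi}{(u-1)S},\qquad \frac{dp_\phi}{du}\ge\frac{3\kappa\phi}{2S}.$$
The pair $\phi_0=[(3u-1)/2]^\kappa$, $p_0=(u-1)S\,d\phi_0/du$ has the same initial values and satisfies $dp_0/du\le3\kappa\phi_0/2S$. All coefficients are positive, so $\phi\ge\phi_0$ and $p_\phi\ge p_0$. At $a_*$ this gives
$$w\le\frac{1}{p_0|_{S=2}}<\frac1{5.59},\qquad w_E\le\frac{1}{(p_0+\gamma_E\phi_0)_{S_E}}.$$
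Since $\gamma\ge0$,
$$\eta\le\frac1{5.59}\,\frac{\gamma_E+3(S_E-2)}{(p_0+\gamma_E\phi_0)_{S_E}}.$$
The last fraction increases with $\gamma_E$ in our range, so by (8) we may set $\gamma_E=3S_E/2$. The fraction then peaks at 0.1673 near $S_E=2$ and falls to 0.153 at $S_E=2.5$. Thus $\eta<0.03$, and we obtain our first result:
$$\boxed{\,k_e\ge e^{-0.03}\,k_{e,E}\,} \tag{14}$$
No ensemble shortens the sound horizon at an appreciably smaller cost in $k_e$ than stable matter does. The bound is optimal up to the 3% remainder, because $E$ itself belongs to the class.

We now insert numbers, assuming no prompt species. For $\Lambda$CDM with matter density $\omega$,
$$r_d=\frac{132.8\ {\rm Mpc}}{\sqrt\omega}\ln\frac{\sqrt{1+R_*}+\sqrt{R_*+R_{\rm eq}}}{1+\sqrt{R_{\rm eq}}},\qquad R_*=0.640,\quad R_{\rm eq}=\frac{0.0284}{\omega}. \tag{15}$$
For its small-scale transfer function we use the fit of Ref. [16]:
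$$T=\frac{L}{L+C\xi^2},\quad L=\ln(2e+1.8\xi),\quad C=14.2+\frac{731}{1+62.5\xi},\quad \xi=\frac{1.019\,k\,{\rm Mpc}}{\alpha\,\omega}, \tag{16}$$
$$\alpha=1-0.328\ln(431\omega)\frac{\omega_b}{\omega}+0.38\ln(22.3\omega)\frac{\omega_b^2}{\omega^2}.$$
In this fit $k_e\propto\alpha\omega$.

Without decays, (1) and (15) give $h=0.689$, $\omega=0.1412$ and $\alpha\omega=0.1126$. To reach $h=0.735$ we need $r_d=138.1$ Mpc, so $\omega_E=0.181$ and $\alpha\omega_E=0.1505$. By (14), $k_e$ must rise by about 30% or more. Conversely, if $k_e$ keeps its $\Lambda$CDM value, $\omega_E$ can rise by at most 2.6%, and
$$\Delta H_0\lesssim0.5\ {\rm km/s/Mpc}. \tag{17}$$

The scale $k_e$ sets the slope $n_\star=n_s+2\,d\ln T/d\ln k$ of the linear power spectrum. The DESI Lyman-$\alpha$ forest gives $n_\star=-2.309\pm0.019$ at $z=3$ and $k_\star=0.009$ s/km [17], which corresponds to $1.00\,h/{\rm Mpc}$. We adopt $n_s=0.974\pm0.003$ [2] and evaluate (16) for model $E$, with $\xi$ multiplied by $e^{0.03}$. Up to the $O(\epsilon)$ matching correction, we find $n_\star\ge-2.306$ for $h=0.689$ ($\xi=6.42$) and $n_\star\ge-2.262$ for $h=0.735$ ($\xi=5.13$). The dependence on $h$ is nearly linear, and the measurement implies
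$$H_0\le68.5\pm2.1\ {\rm km/s/Mpc}. \tag{18}$$
The error is the $1\sigma$ uncertainty on the position of the ceiling.

## III. $H_0$ tension and the growth of dynamical dark matter

Long-lived members hardly change the shape of the small-scale spectrum. One might still hope that they remove the extra power produced by a large $\omega_m$. We now show that they cannot.

Suppose that the unstable species disappear, before or after recombination, while $\Lambda$ is still negligible. Then $m$ falls to $m_\infty=\omega_m/\omega_r$, and we assume $m_\infty>3b/2$. Define $\mu=m-m_\infty\ge0$ and $\beta=b/m_\infty$. The contrast of the stable matter is $\delta=(1-\beta)\delta_c+\beta\delta_b$, and its final amplitude is $D=\lim\delta/a$.

Let $B$ be the cosmology that agrees with the ensemble up to $a_1<a_*$, when all the unstable matter decays at once. Assume that $\delta_c>0$ and $m_\infty a/2u\le d\ln\delta_c/d\ln a\le1$ at $a_1$, as is the case for (5). Our second result is
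$$\boxed{\,D\ge D_B\,} \tag{19}$$
for every subsequent decay history. It is sharp, because $B$ is a limit of such histories.

The proof uses a monotone quantity. At each $a$, imagine that the remaining unstable matter decays immediately. The comoving radiation density would then stay at $r=u-m_\infty a$. In this section $y=m_\infty a/r$, and $\Omega$, $x$, $G$ and $j$ are the functions of $y$ introduced with (6). Put $f=d\ln\delta/d\ln a$. The Wronskian of the two solutions is
$$y\sqrt{1+y}\,\Big[\tfrac32G-\big(1+\tfrac32y\big)\,dG/dy\Big]=1.$$
If all matter clusters, the final value of $\delta/a$ after the imagined decay is therefore
$$Y(a)=\frac{3\delta}{2a}\,y\sqrt{1+y}\;G\,(f+j). \tag{20}$$
In particular $Y\to D$ at late times.

Let $\nu=a\mu/r\ge0$ and $\chi=\delta_c/\delta$. For $a>a_*$, Eqs. (2) and (3) give
$$\frac{d\ln y}{d\ln a}=1-\nu,\qquad \frac{df}{d\ln a}=\frac32(\Omega+\nu x\chi)-f^2-\frac{f}{2}(\Omega+\nu x).$$
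Differentiating (20),
$$\frac{d\ln Y}{d\ln a}=f-1+(1-\nu)\Big(1+\frac\Omega2-j\Big)+\frac{1}{f+j}\left[\frac{df}{d\ln a}+(1-\nu)\frac{dj}{d\ln y}\right].$$
We substitute (7) with $\Omega_c=\Omega$. The terms without $\nu$ cancel, and the rest combine into
$$\frac{d\ln Y}{d\ln a}=\frac{\nu}{f+j}\left[\Big(\frac32-j\Big)(1-f)+\frac32\,x\,(\chi-1)\right]. \tag{21}$$

Consider first the decays after $a_*$. The difference $d=\delta_c-\delta_b$ obeys $(aSd')'=0$, with $d>0$ and $d'>0$ at $a_*$. Both therefore stay positive. The CDM growth rate $f_c=d\ln\delta_c/d\ln a$ then satisfies, at all times,
$$\frac{df_c}{d\ln a}\le\frac{am}{2u}(3-f_c)-f_c^2.$$
The right-hand side is negative at $f_c=1$, so $f_c\le1$ is preserved. Since $\delta=\delta_c-\beta d$,
$$\delta\,(1-f)=\delta_c(1-f_c)-\beta(d-ad')\ge-\beta d,\qquad \delta\,(\chi-1)=\beta d.$$
Using $j\le3/2$, the bracket in (21) is at least $(\beta d/\delta)(j-3\Omega/2)\ge0$. Hence $D\ge Y(a_*)=D_C$, where $C$ is the cosmology in which all unstable matter left at $a_*$ decays at that moment.

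It remains to show that $D_C\ge D_B$. In both cosmologies, replace the smooth density $b$ in (4) by a parameter $\lambda\in[0,b]$, keeping $u$ and the data at $a_1$ fixed. Continue the solution past $a_*$ with all matter clustering, and call its final amplitude $D(\lambda)$. The physical amplitude is $(1-\beta)D(b)$, with the same $\beta$ in $B$ and $C$.

For $\lambda=0$, Eq. (21) holds from $a_1$ onward with $\chi=1$ and $f\le1$. Thus $D_C(0)\ge Y(a_1)=D_B(0)$.

For general $\lambda$, let $\delta_+$ be the solution with the given data at $a_1$, and let $\delta_-$ be the solution proportional to $G$ after $a_*$. Set $Q_\pm=u\,d\ln\delta_\pm/d\ln a$, so that $Q_-<0<Q_+$. Variation of constants gives
$$\frac{d\ln D}{d\lambda}=-\frac32\int_{a_1}^{a_*}\frac{da}{Q_+-Q_-}. \tag{22}$$
Both $Q_\pm$ obey
$$Q'=F(Q)\equiv\frac32(m-\lambda)+\frac{mQ}{2u}-\frac{Q^2}{au}.$$
The two cosmologies have $u_C\ge u_B$, and
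$$F_C(Q)-F_B(Q)=\mu\Big(\frac32+\frac{Q}{2u_C}\Big)+\Big(\frac1{u_B}-\frac1{u_C}\Big)\,Q\,\Big(\frac Qa-\frac{m_\infty}{2}\Big). \tag{23}$$
This difference is nonnegative on both solutions of model $B$:

- We have $Q_+^B\ge m_\infty a/2$ at $a_1$. This persists, because $F_B(m_\infty a/2)=\tfrac32(m_\infty-\lambda)>m_\infty/2$.
- We have $-3u_B/2\le Q_-^B<0$ by (8).

Each difference $Q_\pm^C-Q_\pm^B$ therefore obeys a linear first-order equation with a nonnegative source. For $Q_+$ the difference vanishes at $a_1$, so it is nonnegative afterward. For $Q_-$ we use $Q_-(a_*)=-m_\infty a_*\,j/\Omega$. Since $j/\Omega$ increases with $x$ and $x_C\ge x_B$, the difference is nonpositive at $a_*$, and hence at all earlier times.

It follows that $Q_+-Q_-$ is at least as large in $C$ as in $B$. By (22), $D_C(\lambda)/D_B(\lambda)$ is nondecreasing in $\lambda$. This ratio is at least one at $\lambda=0$, which completes the proof of (19).

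Model $B$ is $\Lambda$CDM with matter density $\omega_m$, apart from an extra energy fraction that never exceeds $\epsilon$. The small-scale amplitude of the ensemble therefore satisfies
$$D\ge D_{\Lambda\rm CDM}(\omega_m)\,[1-O(\epsilon)]. \tag{24}$$
The growth gained while the unstable matter is present makes up for the growth lost to its decay products. At fixed $\Omega_m$ and fixed small-scale amplitude, delayed decays do not raise $H_0$.

For the numbers we assume that the decays end by $z\sim100$, so that (1) applies. With $A_s=(2.10\pm0.03)\times10^{-9}$ [2], the dimensionless $\Lambda$CDM power at the Lyman-$\alpha$ pivot is
$$\Delta_\star^2=A_s\Big(\frac{k_\star}{0.05\,{\rm Mpc}^{-1}}\Big)^{n_s-1}\left[\frac{2k_\star^2\,g\,T}{5\Omega_mH_0^2}\right]^2, \tag{25}$$
where $g=0.248$ is the growth factor at $z=3$. The bracket equals $3.00\times10^6\,T$. Equation (16) gives:

| $h$ | $\omega_m$ | $\xi$ | $10^3\,T$ | minimum $\Delta_\star^2$ |
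|---|---|---|---|---|
| 0.689 | 0.1412 | 6.23 | 4.48 | 0.355 |
| 0.735 | 0.1607 | 5.71 | 5.17 | 0.471 |

The minimum power grows as $h^{4.4}$, and reaching the local $H_0$ raises it by 33%. For comparison, an unstable density $\Delta\omega=0.05$ corresponds to $\epsilon\simeq0.02$. The measured value $\Delta_\star^2=0.379\pm0.032$ [17] implies
$$H_0\le69.9\pm1.7\ {\rm km/s/Mpc}, \tag{26}$$
where the error includes those of $\Omega_m$, $A_s$ and $n_s$.

## IV. Conclusions

We have derived two bounds that hold for arbitrary ensembles of cold particles decaying into dark radiation. Delayed decays cannot shorten the sound horizon without raising the equality wavenumber, and they cannot remove the small-scale power that accompanies a large $H_0$. For cold ensembles, combining short and long lifetimes as suggested in Ref. [4] avoids neither cost. Dark radiation self-interactions, left open in Ref. [9], do not avoid them either.

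The inequalities are exact within the small-scale approximation. The observational ceilings (18) and (26) are estimates, with the following limitations.

- They lie $2.2\sigma$ and $1.9\sigma$ below the local $H_0$, so present data disfavor the class but do not exclude it. Single-species CMB fits are tighter for that one model.
- They were evaluated with the fit (16), whose few-percent error is not included. We have not run a Boltzmann code or a likelihood analysis.
- They assume a power-law primordial spectrum with $\Lambda$CDM parameters. The decaying dark matter fit of Ref. [2] prefers larger $A_s$ and $n_s$, which would lower both ceilings, but we have not shown this for every ensemble.
- The $O(\epsilon)$ correction can be important for abundant species that decay near horizon entry. At $k_\star$ this means lifetimes of roughly $10^8$–$10^{11}$ s. Testing these requires data at larger $k$.
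- Prompt species change $\omega_r$, and the comparison models become $\Lambda$CDM with extra $N_{\rm eff}$. CMB and BAO data give $N_{\rm eff}=3.01\pm0.11$ [6], in a fit without delayed species.

The relics invoked for the $^7$Li problem are prompt on all the scales used here, so our bounds add nothing for them. A DDM model that relies on later decays can avoid the two signatures only by going beyond our assumptions, for instance through warm massive daughters or a drag between dark matter and dark radiation.
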